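\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\us}{\underline{s}}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\ud}{\underline{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Sharp Tractability Thresholds for Joint Pilot and Payload Power Control in Multi-Cell Massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The pilot and payload powers that maximize the uplink sum spectral efficiency (SE) of a single massive MIMO cell can be computed efficiently. For general multi-cell networks, the known efficient algorithms only reach stationary points. We determine when the multi-cell problem is tractable, for maximum ratio combining and a guaranteed SINR $s_0$ for every user. The answer depends on the numbers of antennas $M$ and users $K$ per cell. It does not depend on the number of cells, the channel gains or the energy budgets. If the users are free of pilot contamination and $s_0(1+s_0)\ge M/K$, then every stationary point is globally optimal and the optimum can be found in polynomial time. For every smaller $s_0$ the problem is NP-hard. With arbitrary pilot contamination, the threshold is $\min\{(M/K)^{2/3},M^{1/2}\}$ up to an absolute constant factor. The matching hardness results allow additional users that have an SINR requirement but no weight in the objective. The positive results follow from one inequality that sharpens the log-convexity of the SINR region. It also gives an optimality certificate, geometric convergence of successive geometric programming to the global optimum, and a polynomial-time solution without SINR requirements when there is no contamination and $M/K$ is large enough.
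\end{abstract}

\begin{IEEEkeywords}
massive MIMO, power control, pilot contamination, convex optimization, NP-hardness
\end{IEEEkeywords}

\section{Introduction}
\subsection{Background and Motivation}
A massive MIMO base station (BS) learns its channels from uplink pilots, and the resulting spectral efficiency (SE) depends only on the large-scale fading \cite{MLYN}. One power allocation can therefore be used for many coherence intervals, which makes careful optimization worthwhile. Each user has two variables, one for the pilot and one for the payload.

Maximizing the sum SE over the powers is NP-hard in general interference networks \cite{LZ}. Cheng, Bj\"ornson and Larsson \cite{CBL} showed that a single massive MIMO cell is an exception, since the joint pilot and payload problem has a convex reformulation there. They left the multi-cell case open. Their change of variables uses that all users share one interference term. In a network every BS has its own such term, and pilot contamination adds one for every user. It has remained unclear whether tractability is a property of massive MIMO or only of an isolated cell.

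\subsection{Related Work and Our Contributions}
For a fixed pilot assignment, multi-cell max-min fairness is a geometric program (GP), and so is the high-SINR approximation of the sum SE; see \cite{Chiang,VC18}. For the sum SE itself, Van Chien et al.\ \cite{VC19} compute a stationary point of the joint pilot and payload problem. Successive GP \cite{Chiang,SCALE} has the same type of guarantee.

Exact convex reformulations are known for special interference matrices or low powers \cite{TCS,ZT}, and convexity of the rate region was studied for two massive MIMO users in \cite{ChenBL}. The closest work is by Cavalcante, Piotrowski and Sta\'nczak \cite{CPS}, who point out the role of self-interference. They prove that the whole rate region is convex when certain interference matrices are inverse Z-matrices. Kuroda and Cavalcante \cite{KC} give a globally convergent algorithm under convexity. These are sufficient conditions on the channel gains, formulated with one power variable per user.

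We leave the gains arbitrary and consider the standard formulation in which each user is guaranteed a minimum signal-to-interference-plus-noise ratio (SINR) $s_0$. We ask:
\begin{enumerate}
\item Which guarantees make the problem tractable in every network?
\item How does pilot contamination change the answer?
\item When do existing local methods find the global optimum?
\end{enumerate}
Let each BS have $M$ antennas and serve $K$ users with maximum ratio combining (MRC), and put $m=M/K\ge2$. Even in an isolated cell without noise, a common SINR cannot exceed $m$. Our contributions are as follows.
\begin{enumerate}
\item Without contamination, the problem has no suboptimal stationary points and is solvable in polynomial time if $s_0(1+s_0)\ge m$ (Corollary~\ref{cor:main}). This guarantees each user about \emph{half} of the rate $\log_2(1+m)$.
\item With arbitrary contamination, the same holds if $s_0^2(1+s_0)\ge m^2$, which is about \emph{two thirds} of that rate. It also holds if $s_0(1+s_0)\ge M$.
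\item The first threshold is exact for $K\ge2$, and the smaller of the other two is tight up to an absolute constant factor (Theorem~\ref{thm:hard}). The hard instances include users with an SINR requirement and zero weight. With equal weights and fully orthogonal pilots, hardness holds for $s_0(2+s_0)<m$, which is within $1/2$ of the threshold SINR.
\item Above the thresholds, successive GP is a contraction (Theorem~\ref{thm:main}). Below them, a simple test can still certify a stationary point (Theorem~\ref{thm:cert}). Without contamination and with enough antennas, the SINR requirements can be dropped (Corollary~\ref{cor:free}).
\end{enumerate}
Table~\ref{tab:summary} places these results next to the earlier ones.

\begin{table*}[t]
\caption{Global Optimality for the Sum SE With MRC (Results of This Paper Are Marked $*$)}
\label{tab:summary}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
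Network & Variables & Tractable & NP-hard\\ \hline
One cell & pilot and payload & always, without SINR requirements \cite{CBL} & --\\ \hline
Multi-cell & payload & inverse Z-matrix condition on the gains \cite{CPS,KC} & general interference networks \cite{LZ}\\ \hline
Multi-cell, no contamination & pilot and payload & $*$ $s_0(1+s_0)\ge m$ & $*$ $s_0(1+s_0)<m$\\ \hline
Multi-cell, any contamination & pilot and payload & $*$ $s_0\ge\min\{m^{2/3},M^{1/2}\}$ & $*$ $s_0\le\min\{m^{2/3},M^{1/2}\}/128$\\ \hline
\end{tabular}
\end{table*}

Section~\ref{sec:model} gives the model, and Section~\ref{sec:curv} proves the main inequality. Section~\ref{sec:sum} applies it to the weighted sum SE. Section~\ref{sec:hard} treats hardness and Section~\ref{sec:corr} correlated fading. Sections~\ref{sec:num} and~\ref{sec:concl} contain a discussion and the conclusion.

\section{System Model}\label{sec:model}
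The network has any finite number of cells. BS $l$ has $M$ antennas and serves a set $\cU_l$ of single-antenna users, and $l(k)$ is the cell of user $k$. The channel from user $k$ to BS $l$ is $CN(\mathbf 0,\beta_{lk}\mathbf I)$, independently over links. The gains $\beta_{lk}\ge0$ are normalized by the noise power, and $\beta_k:=\beta_{l(k)k}>0$.

A coherence interval has $\tau$ pilot symbols and $T_d\ge1$ payload symbols. The $\tau$ orthogonal pilots are assigned in a fixed but arbitrary way, and $\cP_k$ is the set of \emph{other} users that share the pilot of user $k$. User $k$ chooses its payload power $p_k$ and its pilot energy $y_k$, which is $\tau$ times its pilot power. As in \cite{CBL}, it has an energy budget
\begin{equation}\label{eq:energy}
y_k+T_d\,p_k\le E_k .
\end{equation}
Theorems~\ref{thm:curv}--\ref{thm:main} and their proofs also apply to separate upper bounds on $p_k$ and $y_k$, as used in \cite{VC19}.

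\subsection{Achievable SE With MRC}
We use the standard bound for MMSE channel estimation and MRC.

\begin{lemma}[{\cite[Ch.~4]{MLYN}, \cite{VC18,VC19}}]
User $k\in\cU_l$ achieves the SE $\frac{T_d}{\tau+T_d}\log_2(1+s_k)$, where
\begin{equation}\label{eq:sinr}
1/s_k=A_k(1+e_k)+C_k
\end{equation}
and
\begin{align*}
A_k&=\frac{I_l}{M\beta_kp_k}, &
I_l&=1+\sum_j\beta_{lj}p_j,\\
e_k&=\frac{1+\sum_{j\in\cP_k}\beta_{lj}y_j}{\beta_ky_k}, &
C_k&=\frac{\sum_{j\in\cP_k}\beta_{lj}^2p_jy_j}{\beta_k^2p_ky_k}.
\end{align*}
\end{lemma}

The sum in $I_l$ includes user $k$ itself, so $\sum_{k\in\cU_l}s_k<M$. We call user $k$ \emph{uncontaminated} if $\beta_{l(k)j}=0$ for all $j\in\cP_k$, in which case $C_k=0$.

\subsection{Problem Formulation}
Given weights $w_k\ge0$ and targets $\us_k>0$, the problem is
\begin{equation}\label{eq:P}
\begin{aligned}
&\underset{\{p_k\},\{y_k\}}{\text{maximize}}&& F=\sum_kw_k\log(1+s_k)\\
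&\text{subject to}&& \eqref{eq:energy}\ \text{and}\ s_k\ge\us_k\quad\forall k .
\end{aligned}
\end{equation}
We have dropped a constant factor, and $\log$ is the natural logarithm. Throughout we assume that \eqref{eq:P} is \emph{strictly feasible}, meaning that some allocation satisfies \eqref{eq:energy} and $s_k>\us_k$ for all $k$. We say that \eqref{eq:P} is \emph{solvable in polynomial time} if, given rational data, such an allocation and $\epsilon>0$, a feasible allocation with $F\ge\max F-\epsilon$ can be found in time polynomial in the input length and $\log(1/\epsilon)$.

Let $z$ be the vector of all $\log p_k$ and $\log y_k$. Let $\cZ$ be the convex set defined by \eqref{eq:energy}, and let $\cF\subset\cZ$ be the feasible set of \eqref{eq:P}. Write
\[
u_k=\log s_k,\qquad \sigma_k=\frac{s_k}{1+s_k},\qquad \usig_k=\frac{\us_k}{1+\us_k}.
\]
Since $1/s_k$ is a posynomial, $u_k$ is concave in $z$ \cite{Chiang}, so $\cF$ is convex. It is compact, because $s_k\le M\beta_k\min\{p_k,y_k\}$ keeps the powers away from zero. The difficulty is that $\log(1+e^{u_k})$ is convex in $u_k$. A point $z\in\cF$ is \emph{stationary} if $\nabla F(z)^T(z'-z)\le0$ for all $z'\in\cF$. Every local maximizer is stationary.

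The thresholds take their simplest form in the following class. A cell is \emph{regular} if it has $K$ users, each with weight $1$ and target $s_0$. A cell is \emph{auxiliary} if it has one user, with weight $0$ and any positive target. An \emph{$(M,K,s_0)$-network} consists of cells of these two kinds. We write $m=M/K$.

\section{Curvature of the SINR Region}\label{sec:curv}
The feasible SINR region is known to be convex on a logarithmic scale \cite{Sung,Chiang}. In this section we bound its curvature from below. Define
\[
\psi(r)=r-1-\log r\ge0,\qquad r>0.
\]
For two points $z$ and $z'$, unprimed and primed quantities are evaluated at $z$ and $z'$, respectively. For a posynomial $h$ we put $\dot h=\nabla\log h(z)^T(z'-z)$.

\begin{lemma}\label{lem:two}
(i) Let $h=\sum_ih_i$ be a sum of monomials, with shares $\theta_i=h_i/h$. Then
\[
\log(h'/h)=\dot h+\sum_i\theta_i\,\psi(\theta_i'/\theta_i).
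\]
(ii) Let $0<\delta<1$ and $e^\mu=\delta e^a+(1-\delta)e^b$. Then
\[
\big[\mu-\delta a-(1-\delta)b\big]+\psi(e^{-a})\ge\delta\,\psi(e^{-\mu}).
\]
\end{lemma}
\begin{proof}
(i) For each $i$ we have $\log(h'/h)=\dot h_i-\log(\theta_i'/\theta_i)$. Average this with the weights $\theta_i$, and use $\dot h=\sum_i\theta_i\dot h_i$ and $\sum_i\theta_i'=\sum_i\theta_i=1$.

(ii) The left side minus the right side is
\[
(1-\delta)(\mu+a-b-1)+e^{-a}-\delta e^{-\mu}.
\]
Since $e^{-a}-\delta e^{-\mu}=(1-\delta)e^{b-a-\mu}$, this equals $(1-\delta)\psi(e^{b-a-\mu})\ge0$.
\end{proof}

Let $t_k=s_kA_k(1+e_k)\in(0,1]$ be the noncoherent share of \eqref{eq:sinr}. For an uncontaminated user, $t_k=1$.

\begin{theorem}\label{thm:curv}
Let $\pi_k\ge0$, and let $z$ maximize $\sum_k\pi_ku_k$ over $\cZ$. Put $D_l=\sum_{k\in\cU_l}\pi_kt_k$. Then every $z'\in\cZ$ satisfies
\begin{equation}\label{eq:key}
\sum_k\pi_k\log\frac{s_k'}{s_k}\le-\sum_kd_k\,s_k\,\psi\Big(\frac{s_k'}{s_k}\Big)
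\end{equation}
with $d_k=D_{l(k)}/M$ for all $k$. The same inequality holds with $d_k=\pi_k/M$ for all $k$. Moreover,
\begin{equation}\label{eq:D}
D_l\ge\frac1M\Big(\sum_{k\in\cU_l}\sqrt{\pi_ks_k}\Big)^2 .
\end{equation}
\end{theorem}
\begin{proof}
Write $f_k=1/s_k$ and $\mu_k=\log(f_k'/f_k)$. The optimality of $z$ gives
\begin{equation}\label{eq:foc}
\sum_k\pi_k\dot f_k\ge0 .
\end{equation}
The posynomial $f_k$ contains the constant $1/M$, whose share is $s_k/M$. Lemma~\ref{lem:two}(i) therefore gives $\mu_k\ge\dot f_k+(s_k/M)\psi(s_k'/s_k)$. Together with \eqref{eq:foc}, this proves \eqref{eq:key} for $d_k=\pi_k/M$.

For $k\in\cU_l$ define
\[
\theta_k=\frac{\beta_kp_k}{I_l},\qquad \delta_k=s_kA_k=\frac{s_k}{M\theta_k}.
\]
Then $0<\delta_k<t_k\le1$ and $\sum_{k\in\cU_l}\theta_k\le1$. Hence $D_l\ge\sum_{k\in\cU_l}\pi_ks_k/(M\theta_k)$, and \eqref{eq:D} follows from the Cauchy--Schwarz inequality. It remains to prove \eqref{eq:key} for $d_k=D_{l(k)}/M$, which we do in three steps.

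\emph{Step 1: no user dominates its cell.} For every $i$, the posynomial $p_if_i$ has nonnegative exponents in all payload powers. If $i$ and $k$ are both in $\cU_l$, the factor $I_l$ contributes $t_i\theta_k$ to $\partial\log(p_if_i)/\partial\log p_k$. Lowering $p_k$ keeps $z$ in $\cZ$, so
\begin{equation}\label{eq:dom}
0\le\frac{\partial\sum_i\pi_iu_i}{\partial\log p_k}\le\pi_k-D_l\theta_k .
\end{equation}

\emph{Step 2: all users of a cell gain curvature from $I_l$.} Split $f_k=A_k+R_k$ with $R_k=A_ke_k+C_k$. Put $a_k=\log(A_k'/A_k)$ and $b_k=\log(R_k'/R_k)$, so that
\[
e^{\mu_k}=\delta_ke^{a_k}+(1-\delta_k)e^{b_k},\qquad \theta_k'/\theta_k=e^{-a_k}.
\]
Apply Lemma~\ref{lem:two}(i) to $I_l$ and keep only the terms of the users in $\cU_l$. This gives
\[
\log(I_l'/I_l)\ge\dot I_l+V_l,\qquad V_l=\sum_{k\in\cU_l}\theta_k\psi(e^{-a_k}).
\]
Thus $a_k\ge\dot A_k+V_l$. By Lemma~\ref{lem:two}(i) we also have $\log(e_k'/e_k)\ge\dot e_k$, and $\log(C_k'/C_k)\ge\dot C_k$ if $C_k\ne0$. Concavity of the logarithm, applied to the two terms of $R_k$, then gives $b_k\ge\dot R_k+(A_ke_k/R_k)V_l$. Since $(1-\delta_k)A_ke_k/R_k=t_k-\delta_k$, we obtain
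\[
\delta_ka_k+(1-\delta_k)b_k\ge\dot f_k+t_kV_l .
\]
Multiply by $\pi_k$, sum over all users and use \eqref{eq:foc}:
\begin{equation}\label{eq:step2}
\sum_k\pi_k\big[\delta_ka_k+(1-\delta_k)b_k\big]\ge\sum_kD_{l(k)}\theta_k\psi(e^{-a_k}).
\end{equation}

\emph{Step 3: combining the two.} The Jensen gap $G_k=\mu_k-\delta_ka_k-(1-\delta_k)b_k$ is nonnegative. Using \eqref{eq:step2}, \eqref{eq:dom} and Lemma~\ref{lem:two}(ii) in this order,
\begin{align*}
\sum_k\pi_k\mu_k&\ge\sum_k\big[\pi_kG_k+D_{l(k)}\theta_k\psi(e^{-a_k})\big]\\
&\ge\sum_kD_{l(k)}\theta_k\big[G_k+\psi(e^{-a_k})\big]\\
&\ge\sum_kD_{l(k)}\theta_k\delta_k\,\psi(e^{-\mu_k}).
\end{align*}
Since $\theta_k\delta_k=s_k/M$ and $e^{-\mu_k}=s_k'/s_k$, this is \eqref{eq:key}.
\end{proof}

Ordinary log-convexity is \eqref{eq:key} with $d_k=0$. The additional term has no explicit dependence on the gains, the budgets or the size of the network.

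\section{Joint Power Control for the Weighted Sum SE}\label{sec:sum}
For a vector $\lambda\ge0$ consider the GP
\begin{equation}\label{eq:GP}
\underset{z\in\cF}{\text{maximize}}\quad\sum_kw_k\lambda_ku_k(z).
\end{equation}
By strict feasibility, a solution $z$ has Lagrange multipliers $\nu_k\ge0$ for the SINR constraints. That is, $\nu_k=0$ unless $s_k=\us_k$, and $z$ maximizes $\sum_k\pi_ku_k$ over $\cZ$ with $\pi_k=w_k\lambda_k+\nu_k$. For $z'\in\cF$ we have $\nu_k(u_k'-u_k)\ge0$, so Theorem~\ref{thm:curv} gives
\begin{equation}\label{eq:key2}
\sum_kw_k\lambda_k(u_k'-u_k)\le-\sum_kd_ks_k\psi(s_k'/s_k).
\end{equation}
Because $\nabla F=\sum_kw_k\sigma_k\nabla u_k$ and the $u_k$ are concave, $z$ is stationary for \eqref{eq:P} if and only if it solves \eqref{eq:GP} with $\lambda=\sigma(z)$.

\subsection{A Certificate of Global Optimality}
\begin{theorem}\label{thm:cert}
Let $z$ be stationary, and let $d_k$ be either of the two choices in Theorem~\ref{thm:curv}, with $\pi_k=w_k\sigma_k+\nu_k$. Then $F(z')\le F(z)$ for every $z'\in\cF$ such that
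\begin{equation}\label{eq:cert}
d_k(1+s_k)\big(1+\min\{s_k,s_k'\}\big)\ge w_k\quad\forall k .
\end{equation}
In particular, $z$ is globally optimal if $d_k(1+s_k)(1+\us_k)\ge w_k$ for all $k$.
\end{theorem}
\begin{proof}
By \eqref{eq:key2} with $\lambda=\sigma$, we have $F(z')-F(z)\le\sum_kh_k(s_k')$, where
\[
h_k(r)=w_k\log\frac{1+r}{1+s_k}-w_k\sigma_k\log\frac r{s_k}-d_ks_k\psi\Big(\frac r{s_k}\Big).
\]
This function vanishes at $r=s_k$, and
\[
\frac{\mathrm dh_k}{\mathrm dr}=\frac{r-s_k}{r}\left[\frac{w_k}{(1+s_k)(1+r)}-d_k\right].
\]
By \eqref{eq:cert}, the bracket is nonpositive for $r$ between $s_k$ and $s_k'$. Hence $h_k(s_k')\le0$.
\end{proof}

Setting $\nu=0$ only lowers $d_k$, so the test can be run without knowing the multipliers. The same proof applies to stationary points with positive powers of the problem without SINR constraints, such as those sought in \cite{VC19}.

\subsection{Thresholds and Algorithm}
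Suppose that $\lambda_k\ge\usig_k$ for all users with $w_k>0$. Then $\pi_k\ge w_k\usig_k$ and $s_k\ge\us_k$ at a solution of \eqref{eq:GP}. By Theorem~\ref{thm:curv}, \eqref{eq:key2} then holds with $d_k$ replaced by any one of the following choices, used for all $k$:
\begin{align}
\ud_k&=\frac1M\sum_{j\in\cU_{l(k)}}w_j\usig_j,\tag{A}\\
\ud_k&=\frac1{M^2}\Big(\sum_{j\in\cU_{l(k)}}\sqrt{w_j\usig_j\us_j}\Big)^2,\tag{B}\\
\ud_k&=\frac{w_k\usig_k}{M}.\tag{C}
\end{align}
Choice (A) requires all users of positive weight to be uncontaminated. Choices (B) and (C) are always valid. For a valid choice, define
\[
\varrho=\max_{k:\,w_k>0}\ \frac{w_k}{\ud_k(1+\us_k)^2}.
\]

In the rest of this subsection, sums and vectors $\lambda$ run over the users with $w_k>0$. With $H(x)=-x\log x-(1-x)\log(1-x)$ we have
\begin{equation}\label{eq:var}
\log(1+s)=\max_{0\le x\le1}\big[x\log s+H(x)\big],
\end{equation}
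with the maximum at $x=s/(1+s)$. This is the tangent bound used in \cite{SCALE}. \emph{Successive GP} is the iteration that solves \eqref{eq:GP} and then replaces $\lambda$ by $\sigma(z)$. On the box $\mathcal Q=\prod_k[\usig_k,M/(M+1)]$ define
\[
\Phi(\lambda)=\max_{z\in\cF}\sum_kw_k\big[\lambda_ku_k(z)+H(\lambda_k)\big].
\]

\begin{theorem}\label{thm:main}
Suppose that $\varrho\le1$, and that $\us_k\ge1$ whenever $w_k>0$.
\begin{enumerate}
\item Every stationary point of \eqref{eq:P} is a global maximizer.
\item $\Phi$ is concave, $\max_{\mathcal Q}\Phi=\max_{\cF}F$, and \eqref{eq:P} is solvable in polynomial time.
\item If $\varrho<1$, successive GP is a contraction on $\mathcal Q$ with factor $\varrho$. From any start in $\mathcal Q$, the SINRs of the users with $w_k>0$ converge geometrically to their globally optimal values.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 follows from Theorem~\ref{thm:cert}, since $d_k\ge\ud_k$ and $s_k\ge\us_k$.

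For the other parts, put $\eta_k=\us_k/(1+\us_k)^2$. As $\usig_k\ge1/2$, we have $x(1-x)\le\eta_k$ for $\usig_k\le x\le1$. The quantity $s_k\psi(s_k'/s_k)$ is the remainder in the first-order Taylor expansion of $e^u$ at $u_k$. On $\cF$ it is therefore at least $\us_k(u_k'-u_k)^2/2$. Also $\ud_k\us_k\ge w_k\eta_k/\varrho$. Hence, if $z$ solves \eqref{eq:GP} for $\lambda\in\mathcal Q$ and $z'\in\cF$, then
\begin{equation}\label{eq:strong}
\sum_kw_k\lambda_k\,\Delta u_k\le-\frac1{2\varrho}\sum_kw_k\eta_k(\Delta u_k)^2,
\end{equation}
where $\Delta u=u'-u$. In particular, $\lambda$ determines the SINRs of the users with $w_k>0$. From now on let $z'$ solve \eqref{eq:GP} for $\lambda'=\lambda+\Delta\lambda\in\mathcal Q$, and let $\|v\|^2=\sum_kw_kv_k^2/\eta_k$.

\emph{Part 2.} Write $\lambda_k'u_k'=\lambda_k'u_k+\lambda_k\Delta u_k+\Delta\lambda_k\Delta u_k$. Apply \eqref{eq:strong} and maximize over each $\Delta u_k$ to get
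\[
\sum_kw_k\lambda_k'u_k'\le\sum_kw_k\lambda_k'u_k+\frac\varrho2\|\Delta\lambda\|^2 .
\]
The second derivative of $H$ is $-1/(x(1-x))\le-1/\eta_k$. Therefore
\begin{align*}
\Phi(\lambda')\le\Phi(\lambda)&+\sum_kw_k\Big(u_k+\log\frac{1-\lambda_k}{\lambda_k}\Big)\Delta\lambda_k\\
&-\frac{1-\varrho}2\|\Delta\lambda\|^2 .
\end{align*}
So $\Phi$ has a supporting hyperplane from above at every point of $\mathcal Q$, and it is concave. By \eqref{eq:var}, $\max\Phi=\max F$. The same identity shows that an $\epsilon$-solution of \eqref{eq:GP}, taken at an $\epsilon$-maximizer of $\Phi$, is a $2\epsilon$-solution of \eqref{eq:P}.

It remains to bound the running time. On $\cF$ we have $\us_k/(M\beta_k)\le p_k,y_k\le E_k$, and all partial derivatives of $u_k$ lie in $[-1,1]$. The given strictly feasible allocation, scaled down slightly, is thus the center of a ball in $\cF$ whose radius has polynomial bit length. The ellipsoid method maximizes a Lipschitz concave function over a bounded convex set with such a ball, using approximate function values and membership tests, in time polynomial in the input length and $\log(1/\epsilon)$ \cite[Ch.~4]{GLS}. We use it to evaluate $\Phi$, and again to maximize $\Phi$ over $\mathcal Q$.

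\emph{Part 3.} Add \eqref{eq:strong} to the same inequality with $z$ and $z'$ exchanged:
\[
\sum_kw_k\eta_k(\Delta u_k)^2\le\varrho\sum_kw_k\,\Delta\lambda_k\,\Delta u_k .
\]
By the Cauchy--Schwarz inequality, the left side is at most $\varrho^2\|\Delta\lambda\|^2$. Since $\mathrm d\sigma_k/\mathrm du_k=\sigma_k(1-\sigma_k)\le\eta_k$, it follows that $\|\sigma(z')-\sigma(z)\|\le\varrho\|\Delta\lambda\|$. A global maximizer is stationary, so it gives the unique fixed point.
\end{proof}

\begin{corollary}\label{cor:main}
Consider an $(M,K,s_0)$-network with $m\ge2$ and with any number of cells, any gains and any budgets. Every stationary point is globally optimal, and \eqref{eq:P} is solvable in polynomial time, in each of the following cases:
\begin{enumerate}
\item[(A)] the users of the regular cells are uncontaminated and $s_0(1+s_0)\ge m$;
\item[(B)] $s_0^2(1+s_0)\ge m^2$;
\item[(C)] $s_0(1+s_0)\ge M$.
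\end{enumerate}
Case (C) also holds for arbitrary weights.
\end{corollary}
\begin{proof}
For the three choices, $\varrho$ equals $m/(s_0(1+s_0))$, $m^2/(s_0^2(1+s_0))$ and $M/(s_0(1+s_0))$. The last value does not depend on the weights. Each condition implies $s_0\ge1$.
\end{proof}

\subsection{Removing the SINR Constraints}
Without contamination, the optimal SINRs grow linearly in $m$, while the threshold grows as $\sqrt m$. The constraints therefore become inactive when there are enough antennas. Define
\begin{gather*}
\bar I=\max_l\Big(1+\sum_j\frac{\beta_{lj}E_j}{T_d}\Big),\qquad \rho_k=\frac{\beta_kE_k}{T_d},\\
\phi=\max_k\sum_{l\ne l(k)}\frac{\beta_{lk}}{\beta_k},\qquad
\Gamma=\max\Big\{3(1+\phi\bar I),\frac{6\bar I}{K\min_k\rho_k}\Big\}.
\end{gather*}

\begin{corollary}\label{cor:free}
Let every cell have $K$ uncontaminated users with unit weights and $\beta_kE_k\ge3/2$. If $m\ge4\Gamma^2$, then maximizing $F$ subject to \eqref{eq:energy} alone is solvable in polynomial time.
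\end{corollary}
\begin{proof}
See Appendix~\ref{app:free}.
\end{proof}

The quantity $\Gamma$ does not involve $M$. It stays bounded as cells are added, provided that the SNRs $\rho_k$ are bounded below and $\bar I$ and $\phi$ are bounded above.

\section{Hardness Below the Thresholds}\label{sec:hard}
We now show that Corollary~\ref{cor:main} marks the actual limit of efficient computation.

\begin{theorem}\label{thm:hard}
Fix integers $K\ge2$ and $M\ge2K$ and a rational $s_0>0$. In each of the following cases there is a constant $\epsilon_0>0$ such that finding a feasible allocation with $F\ge\max F-\epsilon_0$ in an $(M,K,s_0)$-network is NP-hard, even when a strictly feasible allocation is given.
\begin{enumerate}
\item[(a)] $s_0(2+s_0)<m$, all cells are regular, and no pilot is reused.
\item[(b)] $s_0(1+s_0)<m$, and the users of the regular cells are uncontaminated.
\item[(c)] $s_0\le\frac1{128}\min\{m^{2/3},M^{1/2}\}$.
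\end{enumerate}
\end{theorem}

Case (b) is the exact complement of Corollary~\ref{cor:main}(A). Case (c) matches (B) and (C), since one of them holds whenever $s_0\ge\min\{m^{2/3},M^{1/2}\}$.

As in earlier hardness proofs for interference channels, e.g., \cite{LDL}, we encode the variables of a Boolean formula in small subnetworks. A \emph{gadget} is a strictly feasible $(M,K,s_0)$-network with rational data, together with an involution $\iota$ of its users that preserves the network and a set $\mathcal S$ of users. We require that no global maximizer has $X^+=X^-$, where
\[
X^+=\sum_{k\in\mathcal S}p_k,\qquad X^-=\sum_{k\in\iota(\mathcal S)}p_k .
\]

\begin{lemma}\label{lem:red}
If $s_0<m$ and a gadget exists, then the conclusion of Theorem~\ref{thm:hard} holds for networks that consist of copies of the gadget and additional regular cells. No pilot is shared except within a copy of the gadget.
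\end{lemma}
\begin{proof}
See Appendix~\ref{app:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In all three cases $s_0<m$. Appendix~\ref{app:gad} constructs a gadget of the required kind for each case, and Lemma~\ref{lem:red} applies.
\end{proof}

The exponent $2/3$ has a simple explanation. In the cell of an uncontaminated user, the other users may be limited by contamination. They then hardly react to $I_l$, so $D_l$ falls from about $K$ to about $K^2s_0/M$. The condition $D_l(1+s_0)^2\ge M$ becomes $s_0^3\gtrsim m^2$.

\section{Extension to Correlated Fading Channels}\label{sec:corr}
For a single cell with channel covariance matrices $\mathbf R_k$ and element-wise MMSE estimation, \cite[Lemma~6]{CBL} gives an achievable SE whose SINR satisfies
\[
\frac1{s_k}=\frac{1+\beta_ky_k+\sum_j\beta_jp_j}{M\beta_k^2p_ky_k}+\sum_j\frac{\mathrm{tr}(\mathbf R_j\mathbf R_k)\,p_j}{M^2\beta_k^2p_k}.
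\]
Max-min fairness was solved there, and the sum SE was left open. The right side is a posynomial with constant term $1/M_k$, where $M_k=(\mathrm{tr}\,\mathbf R_k)^2/\mathrm{tr}(\mathbf R_k^2)\le M$. The first paragraph of the proof of Theorem~\ref{thm:curv} uses nothing else, so \eqref{eq:key} holds with $d_k=\pi_k/M_k$. The bound $s_k\le M\beta_k\min\{p_k,y_k\}$ and the bound on the derivatives of $u_k$ also remain true. Theorem~\ref{thm:main} therefore applies, with arbitrary weights, whenever
\[
\us_k(1+\us_k)\ge\max\{M_k,2\}\quad\forall k .
\]

\section{Numerical Values and Discussion}\label{sec:num}
Table~\ref{tab:num} evaluates the thresholds (A) and (B). Take $M=100$ and $K=10$. Guaranteeing $1.89$ bits per payload symbol to every user makes every uncontaminated network tractable, and $2.42$ bits suffice with any pilot reuse.

\begin{table}[t]
\caption{Threshold SINR, With the Rate $\log_2(1+s_0)$ in Parentheses}
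\label{tab:num}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & $\log_2(1+m)$ & No contamination & Any contamination\\ \hline
5 & 2.58 & 1.79 (1.48) & 2.63 (1.86)\\
10 & 3.46 & 2.70 (1.89) & 4.33 (2.41)\\
20 & 4.39 & 4.00 (2.32) & 7.05 (3.01)\\
50 & 5.67 & 6.59 (2.92) & 13.2 (3.83)\\
100 & 6.66 & 9.51 (3.39) & 21.2 (4.47)\\ \hline
\end{tabular}
\end{table}

These are worst-case values, and Theorem~\ref{thm:cert} can certify much more for a given network. Suppose that, with the same $M$ and $K$, a local method returns a stationary point with $s_k=5$ and $t_k=0.9$ for all users. Then $D_l\ge7.5$. By \eqref{eq:cert}, no allocation that gives every user an SINR of at least $1.23$ has a higher sum SE.

The targets must of course be feasible, which can be checked with a GP. If a network supports a common SINR above $\alpha m$, then threshold (B) is strictly feasible as soon as $m\ge\alpha^{-3}$. For fixed gains and pilot reuse, however, contamination bounds the common SINR as $M\to\infty$. The thresholds are then eventually out of reach unless the reuse distance grows. Note also that the networks in Theorem~\ref{thm:hard} have arbitrary gains, so the theorem does not exclude lower thresholds under a particular propagation model.

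\section{Conclusion}\label{sec:concl}
Joint pilot and payload power control for the sum SE is tractable in networks of any size, once each user is guaranteed an SINR above a threshold that depends only on $M$ and $K$. For uncontaminated users the threshold is exactly the positive root of $s_0(1+s_0)=M/K$. With arbitrary contamination it has order $\min\{(M/K)^{2/3},M^{1/2}\}$. Above the threshold every stationary point is globally optimal, and below it the problem is NP-hard.

Three questions remain open: the exact constant under contamination, whether cases (b) and (c) of Theorem~\ref{thm:hard} hold without zero-weight users, and the thresholds for zero-forcing, whose inverse SINR is not a posynomial in the pilot energies.

\appendices
\section{Proof of Corollary~\ref{cor:free}}\label{app:free}
We show that $1+s_k\ge m/\Gamma$ at every global maximizer. The pilot of user $k$ affects no other user, so we may assume that it uses all energy not spent on the payload. Put $x=\beta_kp_k$ and $Y(x)=T_d(\rho_k-x)$. Then
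\[
s_k=\frac{Mg(x)}{I_l},\qquad g(x)=\frac{xY(x)}{1+Y(x)},\qquad l=l(k).
\]
For $x\le\rho_k/3$ we have $Y\ge1$ and $T_dx\le Y/2$. Hence
\[
\frac{\mathrm dg}{\mathrm dx}=\frac Y{1+Y}-\frac{T_dx}{(1+Y)^2}\ge\frac38,\qquad g(\rho_k/3)\ge\frac{\rho_k}6 .
\]

If $x\le\rho_k/3$ at the maximizer, the right derivative of $F$ in $x$ is nonpositive. This gives
\[
\frac{3M}{8(1+s_k)I_l}\le\sum_i\frac{\sigma_i\beta_{l(i)k}}{\beta_kI_{l(i)}}\le\frac K{I_l}+K\phi,
\]
so $1+s_k\ge m/\Gamma$. If $x>\rho_k/3$, then $g(x)\ge g(\rho_k/3)$, since otherwise lowering $x$ to $\rho_k/3$ would raise $s_k$ and lower no other SINR. In this case $s_k\ge M\rho_k/(6\bar I)\ge m/\Gamma$.

Now $m/\Gamma\ge2\sqrt m$ and $\sqrt m\ge6$. Every maximizer therefore meets the target $s_0=\lceil\sqrt m\,\rceil$, and imposing this target does not change the optimum. The allocation with $x=\rho_k/3$ for all users is strictly feasible. Corollary~\ref{cor:main}(A) completes the proof.

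\section{Proof of Lemma~\ref{lem:red}}\label{app:red}
\emph{The gadget.} Let $F^*$ be its optimal value, and let $\Lambda$ be the minimum of $\max\{X^+,X^-\}$ over its maximizers. By compactness and symmetry, some maximizer $z^*$ has $X^-=\Lambda$ and $X^+=\Lambda_0<\Lambda$. Fix a rational $W$ with $2\Lambda+\Lambda_0<W<3\Lambda$. By compactness there is a rational $\Delta>0$ such that every feasible point with $\max\{X^+,X^-\}\le W/3$ has $F\le F^*-\Delta$.

\emph{A test cell.} Let $a=m/s_0>1$, and let $v>1$ be rational. Take a regular cell whose users have gain $1$ to their own BS, separate pilots, and budget $E=av^2/(a-1)-1$. They are not heard at any other BS. Let $J\ge1$ be the noise plus the out-of-cell interference at this BS, and put
\[
\omega_k=\frac{y_k}{1+y_k},\qquad J^*=\frac{Ka(v-1)^2}{T_d}.
\]
We claim that $p_k(a\omega_k-1)\le J^*/K$. This is clear if $a\omega_k\le1$. Otherwise, with $\zeta=1+y_k$, the arithmetic-geometric mean inequality gives
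\[
T_dp_k(a\omega_k-1)\le(E+1-\zeta)\Big(a-1-\frac a\zeta\Big)\le a(v-1)^2 .
\]
Equality holds at the rational point with $\zeta=av/(a-1)$ and a tight budget. If all $K$ users use this point, each has SINR $s_0(J^*+Kp_k)/(J+Kp_k)$. So the targets can be met if $J\le J^*$, and strictly if $J<J^*$.

Conversely, if the targets are met, the average SINR $\bar s\ge s_0$ of the cell satisfies
\[
\bar sJ=\sum_kp_k(as_0\omega_k-\bar s)\le s_0J^* .
\]
Thus $J\le J^*$ and $\bar s\le s_0J^*$. By concavity, the contribution of the cell to $F$ lies between $K\log(1+s_0)$ and $K\log(1+s_0)+K\log J^*$.

\emph{The reduction.} Take a 3-SAT formula with $n$ variables and $q$ clauses, each on three distinct variables. Choose $v$ by bisection so that $1<J^*\le1+\Delta/(2qK)$. Use one copy of the gadget per variable and one test cell per clause, all on separate pilots. We keep the gadget's value of $T_d$; the value of $\tau$ does not enter \eqref{eq:P}.

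Associate the two literals of a variable with the sets $\mathcal S$ and $\iota(\mathcal S)$ of its gadget. The BS of a clause hears the users of its three literals with gain $(J^*-1)/W$. All other gains between components are zero. The test cell can then meet its targets if and only if the three sums $X$ of its literals add up to at most $W$.

Suppose that the formula is satisfiable. Set each gadget to $z^*$ or its mirror image, so that the true literal has $X=\Lambda_0$. Every clause total is at most $2\Lambda+\Lambda_0<W$, so
\[
\max F\ge nF^*+qK\log(1+s_0).
\]
A feasible point at which some gadget has $\max\{X^+,X^-\}\le W/3$ has a value at least $\Delta-qK\log J^*\ge\Delta/2$ below this bound. Hence, at any feasible point within $\epsilon_0=\Delta/4$ of the optimum, each variable has at most one literal with $X\le W/3$. Each clause has at least one such literal. Declaring these literals true yields a satisfying assignment. An $\epsilon_0$-approximation algorithm would therefore decide 3-SAT.

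\emph{A strictly feasible point.} The midpoint of $z^*$ and its mirror image, in logarithmic variables, is feasible and has $X^\pm\le(\Lambda+\Lambda_0)/2<W/3$. Move it slightly toward a strictly feasible point of the gadget and round the powers down to rationals. Using this fixed point in every copy gives $J<J^*$ in every test cell, for any formula. Together with the rational point of the test cells, it is strictly feasible.

\section{Gadgets for Theorem~\ref{thm:hard}}\label{app:gad}
Gains that are not mentioned are zero, and pilots are distinct unless stated otherwise. Users of regular cells have gain $1$ to their own BS.

\subsection{Case (a)}
The assumption is equivalent to $\sqrt{1+m}<m/s_0-1$. Choose a rational $b$ strictly between these numbers. Take two regular cells in which every user has gain $b$ to the other BS and budget $E$, with $T_d=1$. The involution exchanges the cells, and $X^\pm$ are their total payload powers. As for two interfering links \cite{Gj}, we compare equal and unequal powers. Define
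\begin{align*}
R(\xi)&=\log\Big(1+\frac m{1+be^{\xi}}\Big)+\log\Big(1+\frac m{1+be^{-\xi}}\Big)\\
&=\log\frac{(1+m)^2+b^2+2(1+m)b\cosh\xi}{1+b^2+2b\cosh\xi}.
\end{align*}
If $X^+=X^-$, the average SINR in each cell is at most $m/(1+b)$, so $F\le KR(0)$. Since $b^2>1+m$, we have $R(\xi)>R(0)$ for $\xi\ne0$.

Fix $\xi>0$ so small that $m/(1+be^\xi)>s_0$. Give every user $y_k=E/2$, and let $p_k=E/2$ in one cell and $p_k=e^{-\xi}E/2$ in the other. As $E\to\infty$, the SINRs tend to $m/(1+be^{\pm\xi})$. For large $E$ this allocation is strictly feasible and has $F>KR(0)$, so the network is a gadget.

\subsection{Common Construction for Cases (b) and (c)}
Let $N$ be a large perfect square and $T_d=N$. There is one regular cell, with users $1,\dots,K$. Users $1$ and $2$ have budget $N^2$, and $X^+=p_1$, $X^-=p_2$. For fixed $p_1$ and $p_2$, their estimation errors $e_1$ and $e_2$ can be made to vanish as $N\to\infty$.

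Each auxiliary user has gain $\beta=N^{-3}$ to its own BS and target $M\beta^2\kappa$, with $\kappa$ specified below. By \eqref{eq:sinr}, its SINR constraint is
\begin{equation}\label{eq:aux}
py\ge\kappa\big[(1+Z+\beta p)(1+Y+\beta y)+MC\big].
\end{equation}
Here $Z$ is the payload power that its BS receives from other users. The terms $Y$ and $C$ are the sums of $\beta_{lj}y_j$ and of $\beta_{lj}^2p_jy_j$ over the other users of its pilot.

Fix a rational $x_*>0$. We enforce $p_1p_2\le x_*^2$ approximately, using two auxiliary users $r$ and $i$ that share a pilot.
\begin{itemize}
\item User $r$ has budget $N+\sqrt N$ and $\kappa=1/N$. Its BS hears user $2$ with gain $N$.
\item User $i$ has budget $2N$ and $\kappa=1/(Nx_*)^2$. Its BS hears user $1$ with gain $N^2$ and user $r$ with gain $N$.
\end{itemize}
We add a second such pair with users $1$ and $2$ exchanged. The involution exchanges these two users and the two pairs.

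The budgets give $p_r\le1+N^{-1/2}$ and $p_iy_i\le N$. From \eqref{eq:aux} we get $p_ry_r\ge p_2$ and $p_iy_i\ge Np_1y_r/x_*^2$. Every feasible point therefore has
\begin{equation}\label{eq:prod}
p_1p_2\le x_*^2(1+N^{-1/2}).
\end{equation}
Conversely, fix $p_1,p_2$ with $p_1p_2<x_*^2$, and fix $y_r>p_2$ with $p_1y_r<x_*^2$. Take $p_r=p_i=1$ and $y_i=N$. The right side of \eqref{eq:aux} is then $p_2+o(1)$ for user $r$, and $N(p_1y_r/x_*^2+o(1))$ for user $i$. Both constraints hold strictly for large $N$.

In each case we describe a \emph{limit problem} for the regular cell, in which $s_k=Mp_k/I$ for $k=1,2$ and $p_1p_2\le x_*^2$. We use the following expansion. Start from $p_1=p_2=x$, with common SINR $s=Mx/I$, and move to $(xe^\xi,xe^{-\xi})$. This preserves $p_1p_2$ and raises $I$ by $x\xi^2+O(\xi^4)$. Since $\partial u_k/\partial\log I=-t_k$, the objective changes by
\begin{equation}\label{eq:exp}
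s\,\xi^2\left[\frac1{(1+s)^2}-\frac DM\right]+O(\xi^4),\qquad D=\sum_{k=1}^K\sigma_kt_k .
\end{equation}

\subsection{Case (b)}
Choose $x_*$ so that $s_*=Mx_*/(1+Kx_*)$ satisfies $s_*>s_0$ and $s_*(1+s_*)<m$. Give users $3,\dots,K$ the budget $Nx_*+\sqrt N$. They then have $p_j\le x_*+o(1)$, and they can use $p_j=x_*$ with $e_j\to0$. In the limit problem, $s_k=Mp_k/I$ for all $k$, with $I=1+\sum_kp_k$.

If $p_1=p_2$, then \eqref{eq:prod} shows that all $K$ powers are at most $x_*+o(1)$. The average SINR is then at most $s_*+o(1)$, so $F\le K\log(1+s_*)+o(1)$.

At the point where all powers equal $x_*$, we have $D=Ks_*/(1+s_*)$. The bracket in \eqref{eq:exp} is positive, because $s_*(1+s_*)<m$. Fix a small $\xi\ne0$, and then lower $p_1$ and $p_2$ very slightly. This gives a point of the limit problem with $p_1p_2<x_*^2$, all SINRs above $s_0$, and $F>K\log(1+s_*)$. For large $N$ it can be realized with the same strict inequalities, so the network is a gadget.

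\subsection{Case (c)}
If $s_0<1$, case (b) applies, so let $s_0\ge1$. Choose a rational $\alpha>0$ such that $S=\alpha^{-2}\in[16s_0,32s_0]$. Then $\alpha\le1/4$ and
\begin{equation}\label{eq:S}
16\le S\le\tfrac14\min\{m^{2/3},M^{1/2}\},\qquad m\ge32S .
\end{equation}
The second inequality holds because the first gives $m^{1/3}\ge8$. Put $\bar x=1/(16K)$ and $x_*=S/M\le\bar x$.

Each user $j\ge3$ has budget $2\bar xN$ and shares its pilot with an auxiliary user of its own. That auxiliary user has budget $2N$ and $\kappa=N-1$, and the regular BS hears it with gain $\alpha\bar x$. Its own BS hears no other user. Its constraint \eqref{eq:aux} holds strictly at $(p,y)=(1,N)$ for large $N$. The constraint also forces $p(2-p)\ge1-1/N$ and $py\ge N-1$, so $p\to1$ and $y/N\to1$ at all feasible points.

Write $p_j=\bar xa_j$, so that $y_j\le N\bar x(2-a_j)$. With full use of this budget, the limit problem has
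\begin{gather*}
I=1+(K-2)\alpha\bar x+p_1+p_2+\bar x\sum_{j\ge3}a_j,\\
\frac1{s_j}=\frac I{M\bar xa_j}\Big(1+\frac\alpha{2-a_j}\Big)+\frac{\alpha^2}{a_j(2-a_j)},\qquad j\ge3 .
\end{gather*}

\emph{Claim.} Every feasible point of the limit problem with $p_1=p_2$ has a smaller objective than some point with $p_1p_2<x_*^2$ and all SINRs above $s_0$.

By continuity it suffices to find such a point with $p_1p_2\le x_*^2$. Whenever $p_1,p_2\le x_*$, we have $1\le I\le1+3K\bar x\le5/4$. Call $p_1=p_2=x_*$ and $a_j=1$ the \emph{nominal} values. A user at its nominal value has SINR at least $S/2$. For users $1$ and $2$ the SINR is $S/I$. For the others, $1/s_j\le25/m+1/S\le2/S$ by \eqref{eq:S}.

Let $\cB$ be the set of users with SINR at most $S/8$. It contains both or neither of users $1$ and $2$. Suppose first that $\cB$ is nonempty, and move its users to their nominal values. Each of them gains at least
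\[
\log\frac{1+S/2}{1+S/8}\ge\log3 .
\]
The value of $I$ rises by at most $|\cB|\bar x$, so the remaining users together lose at most $K|\cB|\bar x=|\cB|/16$. Their SINRs stay above $S/10>s_0$. This proves the claim when $\cB$ is nonempty.

If $\cB$ is empty, all SINRs exceed $s_0$, and we use \eqref{eq:exp} with $s\le S$. For $j\ge3$, the share $t_j$ is at most the ratio of the two terms of $1/s_j$:
\[
t_j\le\frac{I(2-a_j+\alpha)S}{M\bar x}\le\frac{45S}m .
\]
Hence $D\le2+45KS/m$, and \eqref{eq:S} gives
\[
(1+s)^2D\le\Big(\frac{17}{16}\Big)^2\Big(\frac2{16}+\frac{45}{64}\Big)M<M .
\]
The bracket in \eqref{eq:exp} is positive, and a small $\xi\ne0$ proves the claim.

Finally, suppose that for infinitely many $N$ the network has a maximizer with $p_1=p_2$. By \eqref{eq:prod} these powers are bounded. The SINR constraints keep them away from $0$, and keep each $a_j$ away from $0$ and $2$. Pass to a convergent subsequence. Each SINR is increasing in the user's own pilot energy, so it is at most its value in the limit problem plus $o(1)$. The limit is therefore a feasible point of the limit problem with $p_1=p_2$, and its objective is at least the upper limit of the optimal values along the subsequence.

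The better point supplied by the claim can be realized, strictly feasibly, for all large $N$, with objective converging to its limit value. This is a contradiction. The nominal point, with $p_1$ and $p_2$ lowered slightly, shows in the same way that the network is strictly feasible. So it is a gadget for all large $N$.

\end{document}
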